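\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\bs}{\boldsymbol}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\MMSE}{\mathrm{MMSE}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\pA}{\phi_{\mathrm{A}}}
\newcommand{\pB}{\phi_{\mathrm{B}}}

\begin{document}
\title{On the Computational Optimality of Orthogonal/Vector AMP: A Universal Bound for Known Sensing Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bayes-optimal orthogonal/vector approximate message-passing (AMP) is believed to be the best efficient estimator in noisy compressed sensing, even where it fails to reach the Bayes error. This paper proves the low-degree form of this belief for structured and deterministic sensing matrices. The competing estimators are all polynomials in the measurements whose degree is at most a fixed power of the dimension. Their coefficients may be computed from the sensing matrix at unlimited cost. The main requirement on the matrix is an entrywise delocalization condition, which covers orthogonally invariant matrices, randomly subsampled Hadamard and cosine transforms, and explicit unions of bases. Random column signs are used for asymmetric priors, and no randomness is needed for symmetric priors. For all but countably many noise variances, the least mean-square error of these estimators converges to the value predicted by state evolution for orthogonal/vector AMP. The proof unfolds the two modules of the algorithm into an exact dual certificate and bounds its norm via a deterministic graph inequality. As an application, an explicit matrix is shown to have a strict gap between polynomial and Bayes-optimal estimation.
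\end{abstract}

\begin{IEEEkeywords}
Compressed sensing, orthogonal/vector AMP, state evolution, low-degree polynomials, universality, statistical-computational gap.
\end{IEEEkeywords}

\section{Introduction}
\subsection{Motivation}
\IEEEPARstart{C}{onsider} the estimation of a vector $\bs{x}\in\mathbb{R}^{N}$ with independent and identically distributed (i.i.d.) elements from
\begin{equation}\label{model}
\bs{y}=\bs{A}\bs{x}+\bs{w},\qquad \bs{w}\sim\mathcal{N}(\bs{0},\sigma^{2}\bs{I}_{M}),
\end{equation}
where the matrix $\bs{A}\in\mathbb{R}^{M\times N}$, the prior, and $\sigma^{2}>0$ are known.

Orthogonal approximate message-passing (OAMP)~\cite{Ma17}, also called vector AMP~\cite{Rangan19}, solves this problem by alternating a linear filter and a scalar denoiser. For right-orthogonally invariant matrices, its mean-square error (MSE) obeys a scalar state evolution~\cite{Rangan19,Takeuchi20}. Takeuchi~\cite{Takeuchi22} proved that the recursion for Bayes-optimal OAMP converges to a fixed point (FP), and that an optimal use of all preceding messages does not improve it.

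The limit need not be the Bayes error. When there are several FPs, OAMP stops at the worst one, while the posterior mean may attain a better one~\cite{Reeves19,Barbier20}. The basic question left by \cite{Takeuchi22} is whether an efficient algorithm of a different kind can go beyond this FP. The conjectured answer is negative~\cite{Celentano22,Zhang26}.

Existing evidence is of two types. The first concerns particular families of algorithms. AMP is optimal among first-order methods with a fixed number of iterations for Gaussian matrices~\cite{Celentano20}, and a similar result holds for OAMP in spiked matrix models~\cite{DudejaLiuMa}. For (\ref{model}) with right-orthogonally invariant matrices, separable convex regularization cannot outperform OAMP~\cite{Tan26}.

The second type concerns low-degree polynomials, a standard proxy for efficient estimation~\cite{Schramm22}. In this framework, a lower bound at degree $N^{c}$ is regarded as evidence against polynomial-time algorithms. For the spiked Wigner model, AMP was proved optimal at constant degree by Montanari and Wein~\cite{MontanariWein}, at degree $o(N^{1/60})$ by Li~\cite{Li26}, and at degree $o(N)$ by Fu, Jones, Sohn, and Wein~\cite{Fu26}.

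These three results rely on a matrix with order $N^{2}$ independent Gaussian entries, and they restrict how the estimator depends on that matrix. Neither feature fits compressed sensing. A practical sensing matrix, such as the permuted Hadamard matrix simulated in \cite{Takeuchi22}, has little or no randomness. It is also fixed in advance, so that a receiver can be designed around its algebraic structure. State evolution is known to be universal over such matrices~\cite{DudejaLuSen,DudejaSenLu,Wang24,Gorini26}. However, this only says that message-passing does not exploit the structure. It leaves open whether another estimator can.

\subsection{Contributions}
This paper considers all polynomials in $\bs{y}$ of degree at most $N^{c}$, for an absolute constant $c>0$, with coefficients that are \emph{arbitrary functions of $\bs{A}$}. The class contains Volterra receivers. It also contains long-memory iterations and unfolded networks with polynomial nonlinearities and weights optimized for the given matrix, up to a depth proportional to $\log N$.

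The main contribution is a converse theorem: No such estimator outperforms Bayes-optimal OAMP, except possibly at countably many noise variances (Theorem~\ref{thm_converse} and Corollary~\ref{cor_main}). It holds for the entire universality class of Dudeja, Sen, and Lu~\cite{DudejaSenLu}. In particular, it applies to fully deterministic matrices when the prior is symmetric. There is no condition on the number of FPs. A matching upper bound (Theorem~\ref{thm_direct}), which follows the known universality arguments, determines the optimal error exactly.

A second contribution is a statistical-computational gap for an explicit matrix (Theorem~\ref{thm_gap} and Example~\ref{ex_gap}). For binary signals and a union of three explicit bases, the posterior mean is strictly better than every estimator in the class.

The proof uses the duality method of Sohn and Wein~\cite{Sohn25}. Dual certificates modeled on message-passing were constructed for the spiked Wigner model in \cite{Li26,Fu26}, which are the closest earlier works. Here, different terms of the certificate cannot be made orthogonal by averaging over the matrix entries. The new tool is a deterministic inequality (Lemma~\ref{lem_graph}) that gains a power of $N$ for \emph{each} mismatch between two trees, even when the trees have polynomial size. The preliminary elimination of degree-two vertices follows an idea in \cite{DudejaLuSen}.

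\subsection{Organization}
Section~\ref{sec2} collects scalar results. Section~\ref{sec3} defines the matrices and the estimators, and Section~\ref{sec4} states the main theorems. Section~\ref{sec5} constructs the certificate and proves the converse. Section~\ref{sec6} gives conclusions. The remaining proofs are in the appendices.

\subsection{Notation}
For an $N\times N$ matrix $\bs{R}$, let $\tr(\bs{R})=N^{-1}\mathrm{Tr}(\bs{R})$, and call $\bs{R}^{\circ}=\bs{R}-\tr(\bs{R})\bs{I}$ its centered part. The symbol $Z$ denotes an independent standard Gaussian variable, and $\mathrm{He}_{k}$ is the monic Hermite polynomial, with $\E[\mathrm{He}_{k}(Z)^{2}]=k!$. The Wick product of centered jointly Gaussian variables $\theta_{l}$ is written as ${:}\prod_{l}\theta_{l}{:}$. The limit $N\to\infty$ may be taken along any sequence of dimensions. Graphs may have multiple edges and loops, and a loop adds two to the degree.

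\section{Preliminaries}\label{sec2}
\subsection{State Evolution}
For a scalar signal $X$, let $\mmse(\gamma)=\E[(X-\E[X|Y])^{2}]$ with $Y=X+Z/\sqrt{\gamma}$. Suppose that $X$ has zero mean and unit variance, so that $\mmse(0)=1$. Let $\mu$ be a compactly supported distribution on $[0,\infty)$ with unit mean. Define
\begin{equation}\label{phi}
\pA(\tau)=\left(\int\frac{\mu(d\lambda)}{\tau+\lambda/\sigma^{2}}\right)^{-1}-\tau,\qquad
\pB(\gamma)=\frac{1}{\mmse(\gamma)}-\gamma,\qquad \Phi=\pA\circ\pB.
\end{equation}
In terms of precisions, the state evolution for Bayes-optimal OAMP~\cite{Rangan19,Takeuchi20,Takeuchi22} is $\gamma_{t}=\Phi(\gamma_{t-1})$ with $\gamma_{-1}=0$. The MSE in iteration $t$ is $\mmse(\gamma_{t})$. Let
\begin{equation}
\gamma_{*}=\min\{\gamma\geq0:\Phi(\gamma)=\gamma\},\qquad
\gamma^{*}=\inf\{\gamma\geq0:\Phi(\gamma)<\gamma\}.
\end{equation}

\begin{proposition}\label{prop_SE}
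The sequence $\gamma_{t}$ increases to $\gamma_{*}$, and $0<\gamma_{*}\leq\gamma^{*}\leq\sigma^{-2}$. The equality $\gamma_{*}=\gamma^{*}$ holds for all but countably many $\sigma^{2}$. Furthermore, for $\tau>0$,
\begin{equation}\label{variational}
\pA(\tau)=\min_{\omega:\int\omega\,d\mu=0}\int\left\{\tau\omega(\lambda)^{2}+\frac{\lambda}{\sigma^{2}}(1-\omega(\lambda))^{2}\right\}\mu(d\lambda),
\end{equation}
and the minimum is attained by a continuous function.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app_SE}.
\end{IEEEproof}

\subsection{Scalar Certificates}
The next lemma is a dual form of the extrinsic and posterior-mean denoisers. For a finite sequence of functions $g=(g_{0},\ldots,g_{K})$, write
\[
\|g\|_{\gamma}^{2}=\sum_{k=0}^{K}k!\,\gamma^{k}\,\E[g_{k}(X)^{2}].
\]

\begin{lemma}\label{lem_scalar}
Let $X$ have a smooth positive density and finite moments of all orders, and let $\gamma,\kappa>0$. There are $K$, bounded functions $g_{0},\ldots,g_{K}$, and square-integrable functions $h_{0},\ldots,h_{K}$ such that, for every polynomial $\varphi$,
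\begin{align}
\E[\varphi'(X)]&=\sum_{k}\E[g_{k}(X)\varphi^{(k)}(X)],&
\|g\|_{\gamma}^{2}&\leq\frac{1}{\mmse(\gamma)}-\gamma+\kappa,\label{id_g}\\
\E[X\varphi(X)]&=\sum_{k}\E[h_{k}(X)\varphi^{(k)}(X)],&
\|h\|_{\gamma}^{2}&\leq\E[X^{2}]-\mmse(\gamma)+\kappa.\label{id_h}
\end{align}
Moreover, $\E[g_{0}(X)]=\E[g_{1}(X)]=0$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app_scalar}.
\end{IEEEproof}

The condition $\E[g_{1}(X)]=0$ plays the role of the Onsager correction.

\section{Polynomial Estimation}\label{sec3}
\subsection{Assumptions}
\begin{assumption}\label{as_x}
The elements of $\bs{x}$ are i.i.d.\ copies of $X$, which has zero mean, unit variance, and $\E[e^{a|X|}]<\infty$ for some $a>0$. The variables $\bs{x}$, $\bs{w}$, and $\bs{A}$ are independent.
\end{assumption}

\begin{assumption}\label{as_A}
The sensing matrix is $\bs{A}=\bs{A}_{0}\bs{S}$, where $\bs{A}_{0}$ is deterministic and $\bs{S}=\mathrm{diag}(s_{1},\ldots,s_{N})$ consists of i.i.d.\ uniform signs. The matrix $\bs{G}=\bs{A}_{0}^{\T}\bs{A}_{0}$ satisfies $\|\bs{G}\|\leq\lambda_{+}$ for a constant $\lambda_{+}$. Its empirical eigenvalue distribution converges to a distribution $\mu$ with unit mean. For every fixed $k\in\mathbb{N}$ and $\epsilon>0$,
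\begin{equation}\label{deloc}
\max_{i,j}\left|[(\bs{G}^{k})^{\circ}]_{i,j}\right|=O(N^{-1/2+\epsilon}).
\end{equation}
\end{assumption}

Assumption~\ref{as_A} defines the universality class in \cite{DudejaSenLu}. A random $\bs{A}_{0}$ is treated by conditioning on it.

\begin{example}\label{ex_class}
The following matrices satisfy (\ref{deloc}), almost surely in the first two cases, provided that their norms are bounded.
\begin{itemize}
\item Right-orthogonally invariant matrices, including i.i.d.\ Gaussian matrices. The signs do not change their distribution.
\item $\bs{A}_{0}=\bs{\Sigma}\bs{P}\bs{F}$, where $\bs{\Sigma}$ is rectangular diagonal, $\bs{P}$ is a uniformly random permutation, and $\bs{F}$ is orthogonal with entries $O(N^{-1/2})$. Hadamard and discrete cosine transforms are admissible $\bs{F}$.
\item $\bs{A}_{0}=(\bs{F}_{1},\ldots,\bs{F}_{L})$ for fixed $L$, where the $\bs{F}_{l}$ are deterministic orthogonal matrices and $\bs{F}_{l}^{\T}\bs{F}_{l'}$ has entries $O(N^{-1/2})$ for $l\neq l'$.
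\end{itemize}
In the first two cases, $[(\bs{G}^{k})^{\circ}]_{i,j}$ has zero mean given the spectrum. It is an $O(1)$-Lipschitz function of the Haar matrix in the first case, and it changes by $O(1/N)$ under a transposition in the second. Thus, (\ref{deloc}) follows from concentration on the orthogonal and symmetric groups~\cite{Ledoux01} and the Borel--Cantelli lemma. In the last case, $\bs{G}^{k}=L^{k-1}\bs{G}$.
\end{example}

\subsection{Estimators}
Given $\bs{A}$, let $\Pi_{D}$ be the orthogonal projection, in the conditional $L^{2}$ space, onto the polynomials in $\bs{y}$ of degree at most $D$. Then $\Pi_{D}x_{i}$ is the best degree-$D$ estimator of $x_{i}$ designed for this matrix. Define
\begin{equation}
\MMSE_{D}=\frac{1}{N}\E[\|\bs{x}-\Pi_{D}\bs{x}\|^{2}],\qquad
\MMSE_{\infty}=\frac{1}{N}\E[\|\bs{x}-\E[\bs{x}|\bs{y},\bs{A}]\|^{2}].
\end{equation}
If the prior is symmetric, $\bs{S}\bs{x}$ has the same distribution as $\bs{x}$ for every $\bs{S}$. All results below then hold for the deterministic matrix $\bs{A}=\bs{A}_{0}$. This covers the binary and Bernoulli-Gaussian priors.

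\section{Theoretical Analysis}\label{sec4}
Throughout the rest of this paper, $c=10^{-4}$. This value has not been optimized.

\subsection{Optimality of OAMP}
\begin{theorem}[Converse]\label{thm_converse}
Suppose that Assumptions~\ref{as_x} and \ref{as_A} hold, and let $1\leq D\leq N^{c}$. Then,
\begin{align}
\liminf_{N\to\infty}\min_{i}\E[(x_{i}-\Pi_{D}x_{i})^{2}]&\geq\mmse(\gamma^{*}),\label{converse1}\\
\limsup_{N\to\infty}\max_{i}\E[(\Pi_{D}[\bs{A}^{\T}\bs{w}]_{i})^{2}]&\leq\sigma^{4}\gamma^{*}.\label{converse2}
\end{align}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec5}.
\end{IEEEproof}

\begin{theorem}[Achievability]\label{thm_direct}
Suppose that Assumptions~\ref{as_x} and \ref{as_A} hold. For every $\kappa>0$, there is a constant $D$ such that $\limsup_{N\to\infty}\MMSE_{D}\leq\mmse(\gamma_{*})+\kappa$. The bound is achieved by OAMP with polynomial filters and denoisers.
\end{theorem}
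\begin{IEEEproof}
See Appendix~\ref{app_direct}.
\end{IEEEproof}

Combining the two theorems with Proposition~\ref{prop_SE} gives the main result.

\begin{corollary}[Optimality of OAMP]\label{cor_main}
Suppose that Assumptions~\ref{as_x} and \ref{as_A} hold. For every $\sigma^{2}$ outside a countable set that depends only on the prior and $\mu$, and for every $D\to\infty$ with $D\leq N^{c}$,
\begin{equation}
\lim_{N\to\infty}\MMSE_{D}=\mmse(\gamma_{*})=\lim_{t\to\infty}\mmse(\gamma_{t}).
\end{equation}
\end{corollary}

Thus, the best polynomial estimator has an error that depends on the matrix only through its limiting spectrum.

\subsection{Statistical-Computational Gap}
The restriction on the degree is essential, even for deterministic matrices.

\begin{theorem}[Gap]\label{thm_gap}
In the setting of Theorem~\ref{thm_converse}, suppose that $M=\delta N$ and $\bs{A}\bs{A}^{\T}=\delta^{-1}\bs{I}$. Let $X$ be discrete with entropy $H(X)<\infty$ in nats. Then,
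\begin{equation}
\liminf_{N\to\infty}(\MMSE_{D}-\MMSE_{\infty})\geq\delta^{2}\sigma^{2}\left(e^{-2H(X)/\delta}-\sigma^{2}\gamma^{*}\right).
\end{equation}
If $\delta<\gamma\,\mmse(\gamma)$ for some $\gamma$, then $\gamma^{*}\leq\gamma$ for every $\sigma^{2}$, so that the gap is positive for all small $\sigma^{2}$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app_gap}.
\end{IEEEproof}

\begin{example}\label{ex_gap}
Let $\bs{B}_{1}=\bs{I}_{4}-\bs{1}\bs{1}^{\T}/2$ and $\bs{B}_{2}=\mathrm{diag}(-1,1,1,1)\bs{B}_{1}$, where $\bs{1}$ is the all-one vector. The orthogonal matrices $\bs{B}_{1}$, $\bs{B}_{2}$, and $\bs{B}_{1}^{\T}\bs{B}_{2}$ have entries $\pm1/2$. Hence,
\[
\bs{A}=(\bs{I},\ \bs{B}_{1}^{\otimes k},\ \bs{B}_{2}^{\otimes k}),\qquad N=3\cdot4^{k},
\]
is of the last type in Example~\ref{ex_class}, with $\delta=1/3$. For uniform $X\in\{\pm1\}$, the inequality $\cosh z\leq e^{z^{2}/2}$ gives
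\[
\mmse(1)=e^{-1/2}\,\E[1/\cosh Z]\geq(2e)^{-1/2}>0.42.
\]
Therefore $\gamma^{*}\leq1$, and every polynomial of degree at most $N^{c}$ has asymptotic MSE above $0.42$ at every noise level. For $\sigma^{2}<1/64$, the posterior mean is better by at least $\sigma^{2}(1/64-\sigma^{2})/9$.
\end{example}

\section{Tree Certificate}\label{sec5}
\subsection{Outline}
A random variable $U$ is a certificate for a target $x$ if $\E[Uf]=\E[xf]$ for all admissible estimators $f$. It yields the bound
\begin{equation}\label{duality}
\E[(x-f)^{2}]=\E[x^{2}]-\E[U^{2}]+\E[(U-f)^{2}]\geq\E[x^{2}]-\E[U^{2}].
\end{equation}
The certificate may depend on the signal and the noise separately. We construct it by rewriting derivatives of $f$ with two exact identities, one for each module of OAMP.

\subsection{Auxiliary Model}\label{sec5B}
Fix $\gamma$ with $\Phi(\gamma)<\gamma$, and choose $\tau>\pB(\gamma)$ with $\pA(\tau)<\gamma$. By Proposition~\ref{prop_SE}, there is a polynomial $\omega$ with $\int\omega\,d\mu=0$ for which the integral in (\ref{variational}) is below $\gamma$. For small $\epsilon>0$, let
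\[
\tilde{X}=X+\sqrt{\epsilon}Z,\qquad J(\lambda)=\epsilon+\frac{\lambda}{\sigma^{2}-\epsilon\lambda_{+}}.
\]
Write $\mmse_{\epsilon}$ for the function $\mmse$ of $\tilde{X}$. The square roots of $\mmse_{\epsilon}(\gamma)$ and $\mmse(\gamma/(1+\epsilon\gamma))$ differ by at most $\sqrt{\epsilon}$, so that $\mmse_{\epsilon}(\gamma)\to\mmse(\gamma)$ as $\epsilon\downarrow0$.

For every sufficiently small $\epsilon$, Lemma~\ref{lem_scalar} applied to $\tilde{X}$ thus provides $g$ with $\|g\|_{\gamma}^{2}<\tau$. We can also choose constants
\begin{equation}\label{majorants}
\alpha>\int\omega^{2}d\mu,\qquad\beta>\int(1-\omega)^{2}J\,d\mu,\qquad\nu_{k}>\E[g_{k}(\tilde{X})^{2}]
\end{equation}
that satisfy
\begin{equation}\label{barrier}
\sum_{k=0}^{K}k!\,\nu_{k}\gamma^{k}\leq\tau,\qquad\beta+\alpha\tau\leq\gamma.
\end{equation}

Let $\bs{J}=J(\bs{G})$ and $\bs{W}=\omega(\bs{G})^{\circ}$. Obtain $\tilde{\bs{x}}$ by adding independent $\mathcal{N}(\bs{0},\epsilon\bs{I})$ noise to $\bs{x}$, and define
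\begin{equation}
\bs{r}=\bs{S}\tilde{\bs{x}}+\bs{J}^{-1}\bs{\zeta},\qquad\bs{\zeta}\sim\mathcal{N}(\bs{0},\bs{J}),
\end{equation}
with $\bs{\zeta}$ independent. We have $\lambda\{\epsilon+1/J(\lambda)\}\leq\sigma^{2}$ on $[0,\lambda_{+}]$. Hence, (\ref{model}) can be realized as $\bs{y}=\bs{A}_{0}\bs{r}+\bs{w}'$ with independent Gaussian $\bs{w}'$. It will be enough to treat polynomials in $\bs{r}$. We write $\partial_{j}=\partial/\partial r_{j}$ and $\E_{s}=\E[\,\cdot\,|\bs{S}]$.

\subsection{Module A (Linear Step)}
For any set $\mathcal{L}$ of indices that have already been used, split a derivative as
\begin{equation}\label{moduleA}
\partial_{a}=[(\bs{I}-\bs{W})\nabla]_{a}+\sum_{j\in\mathcal{L}}W_{aj}\partial_{j}+\sum_{j\notin\mathcal{L}}W_{aj}\partial_{j}.
\end{equation}
The first two parts will be represented by the noise. For a polynomial $F$ and fixed vectors $\bs{b}_{l}$, Gaussian integration by parts gives
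\begin{equation}\label{Wick}
\E_{\bs{\zeta}}\Big[\prod_{l}(\bs{b}_{l}^{\T}\nabla)F(\bs{r})\Big]
=\E_{\bs{\zeta}}\Big[{:}\prod_{l}\bs{b}_{l}^{\T}\bs{\zeta}{:}\;F(\bs{r})\Big].
\end{equation}

\subsection{Module B (Nonlinear Step)}
The last part of (\ref{moduleA}) is represented by the signal. Let $\Psi$ be a square-integrable function of $\{\tilde{x}_{l}:l\neq j\}$. Applying (\ref{id_g}) to the variable $\tilde{x}_{j}$ gives
\begin{equation}\label{moduleB}
\E_{s}[\Psi\,\partial_{j}F]=\sum_{k=0}^{K}\E_{s}[\Psi\,s_{j}^{k+1}g_{k}(\tilde{x}_{j})\,\partial_{j}^{k}F].
\end{equation}

\subsection{Certificate}
Iterating (\ref{moduleA}) and (\ref{moduleB}) produces the following objects. A \emph{tree} $T$ has a root, and each node $v$ has $k_{v}\in\{0,\ldots,K\}$ ordered slots. Each slot holds one of the following:
\begin{itemize}
\item a child node;
\item a \emph{noise leaf};
\item a \emph{back leaf}, which points to a node that precedes this slot in depth-first order, possibly $v$ itself.
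\end{itemize}
Leaves are not counted as nodes.

Fix an index $i$ and any square-integrable functions $h=(h_{0},\ldots,h_{K})$. Sequences are padded with zeros to a common length before the $\nu_{k}$ are chosen. A \emph{labeling} $\ell$ is an injective map from the nodes to $\{1,\ldots,N\}$ that sends the root to $i$. Given $\ell$, the feature of a node is
\begin{equation}\label{feature}
\psi_{v}=\begin{cases}s_{i}^{k_{v}}h_{k_{v}}(\tilde{x}_{i})&\text{for the root},\\
s_{\ell(v)}^{k_{v}+1}g_{k_{v}}(\tilde{x}_{\ell(v)})&\text{otherwise}.\end{cases}
\end{equation}
A noise leaf $l$ at $v$ carries $\theta_{l}=[(\bs{I}-\bs{W})\bs{\zeta}]_{\ell(v)}$. A back leaf $l$ at $v$ pointing to $u$ carries $\theta_{l}=W_{\ell(v)\ell(u)}\zeta_{\ell(u)}$. Define
\begin{equation}\label{certificate}
U=\sum_{T}\sum_{\ell}\ \prod_{\text{nodes }v}\psi_{v}\prod_{\text{edges }\{v,v'\}}W_{\ell(v)\ell(v')}\ \ {:}\prod_{\text{leaves }l}\theta_{l}{:}\,,
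\end{equation}
where $T$ ranges over the trees with at most $2D+1$ nodes.

\begin{lemma}\label{lem_exact}
For every polynomial $F(\bs{r})$ of degree at most $D$, with coefficients that may depend on $\bs{S}$,
\begin{equation}\label{exact}
\E_{s}[UF]=\sum_{k}\E_{s}[s_{i}^{k}h_{k}(\tilde{x}_{i})\,\partial_{i}^{k}F].
\end{equation}
\end{lemma}
\begin{IEEEproof}
View the $k$th term on the right as a root with $k$ open slots, where an open slot at $v$ stands for $\partial_{\ell(v)}$. Apply (\ref{moduleA}) to the first open slot in depth-first order, with $\mathcal{L}$ the current set of labels. The first two parts turn the slot into a noise leaf or a back leaf, which we keep as a directional derivative. In the third part, (\ref{moduleB}) applies because the label $j$ is new. It creates a child with $k$ open slots. Repeating this operation preserves the sum of all terms.

Consider a partial tree. Let $a$ and $b$ count its non-root nodes with $k_{v}\leq1$ and $k_{v}\geq2$, respectively, and let $d$ count its leaves and open slots. Each leaf or open slot lowers the degree of $F$ by one. So does the expectation over the signal element at a non-root node with $k_{v}\leq1$, because $g_{0}$ and $g_{1}$ have zero mean and the labels are distinct. The term therefore vanishes unless $a+d\leq D$.

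Counting slots gives $a+b+d\geq2b$, and hence $a+b\leq2(a+d)$. Thus, partial trees with more than $2D+1$ nodes can be discarded. The procedure then terminates and produces each labeled tree in (\ref{certificate}) once. Finally, (\ref{Wick}) converts the leaves into the Wick product.
\end{IEEEproof}

\begin{proposition}\label{prop_norm}
For $1\leq D\leq N^{c}$, we have $\limsup_{N\to\infty}\max_{i}\E[U^{2}]\leq\|h\|_{\gamma}^{2}$, where the norm is defined with $\tilde{X}$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app_norm}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm_converse}]
For a polynomial $f(\bs{y})$ of degree at most $D$, let $F(\bs{r})=\E_{\bs{w}'}[f(\bs{A}_{0}\bs{r}+\bs{w}')]$. This polynomial also has degree at most $D$.

First, take $f=\Pi_{D}x_{i}$, and take $h$ from (\ref{id_h}) for $\tilde{X}$. The right-hand side of (\ref{exact}) equals $\E_{s}[\tilde{x}_{i}F]$. By (\ref{duality}) and Proposition~\ref{prop_norm},
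\[
\E[(\tilde{x}_{i}-F)^{2}]\geq\mmse_{\epsilon}(\gamma)-\kappa-o(1)
\]
uniformly in $i$. The Jensen and triangle inequalities give $\E[(x_{i}-f)^{2}]^{1/2}\geq\E[(\tilde{x}_{i}-F)^{2}]^{1/2}-\sqrt{\epsilon}$. Letting $N\to\infty$ and then $\kappa,\epsilon\downarrow0$ proves (\ref{converse1}) with $\gamma$ in place of $\gamma^{*}$.

Next, take $f=\Pi_{D}[\bs{A}^{\T}\bs{w}]_{i}$, with $h_{1}=1$ and $h_{k}=0$ for $k\neq1$. Then $\|h\|_{\gamma}^{2}=\gamma$. Gaussian integration by parts and (\ref{exact}) give
\[
\E[f^{2}]=\E[[\bs{A}^{\T}\bs{w}]_{i}f]=\sigma^{2}\E[s_{i}\partial_{i}F]=\sigma^{2}\E[UF]\leq\sigma^{2}\E[U^{2}]^{1/2}\E[f^{2}]^{1/2}.
\]
This proves (\ref{converse2}) with $\gamma$ in place of $\gamma^{*}$. In both bounds, let $\gamma\downarrow\gamma^{*}$ within the set $\{\Phi(\gamma)<\gamma\}$.
\end{IEEEproof}

\section{Conclusions}\label{sec6}
The FP reached by Bayes-optimal OAMP has been identified with the optimal error of polynomial estimation. The result holds for structured and deterministic matrices, and unlimited preprocessing of the matrix does not change it.

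The theorem concerns polynomials. It is evidence for optimality among all polynomial-time algorithms, and not a proof of it. Three further questions remain open: the largest admissible degree, the optimal error at noise variances with $\gamma_{*}<\gamma^{*}$, and the true size of the gap in Example~\ref{ex_gap}.

\appendices
\section{Proofs of Scalar Results}
\subsection{Proof of Proposition~\ref{prop_SE}}\label{app_SE}
The function $\omega(\lambda)=\{\lambda/\sigma^{2}-\pA(\tau)\}/(\tau+\lambda/\sigma^{2})$ has zero mean by (\ref{phi}). It satisfies
\[
(1-\omega)\lambda/\sigma^{2}=\tau\omega+\pA(\tau),
\]
which is the Lagrange condition for the convex problem (\ref{variational}). By this identity, the integrand equals $\tau\omega+\pA(\tau)(1-\omega)$, whose mean is $\pA(\tau)$. This proves (\ref{variational}).

It follows that $\pA$ is non-decreasing and $0<\pA\leq\sigma^{-2}$. The function $\pB$ is non-decreasing because $\mmse'(\gamma)=-\E[\mathrm{Var}(X|Y)^{2}]\leq-\mmse(\gamma)^{2}$~\cite{Guo11}. Thus, $\Phi$ is continuous, non-decreasing, and takes values in $(0,\sigma^{-2}]$. This gives the first claim.

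For $\sigma'<\sigma$, we have $\Phi_{\sigma'}(\gamma)>\Phi_{\sigma}(\gamma)\geq\gamma$ on $[0,\gamma^{*}(\sigma)]$, so that $\gamma_{*}(\sigma')>\gamma^{*}(\sigma)$. The intervals $(\gamma_{*}(\sigma),\gamma^{*}(\sigma))$ are therefore disjoint, and only countably many are non-empty.

\subsection{Proof of Lemma~\ref{lem_scalar}}\label{app_scalar}
Identify a finite sequence $g$ with the random variable $\sum_{k}\gamma^{k/2}g_{k}(X)\mathrm{He}_{k}(Z)$, whose second moment is $\|g\|_{\gamma}^{2}$. Call $g$ \emph{null} if $\sum_{k}\E[g_{k}(X)\varphi^{(k)}(X)]=0$ for every polynomial $\varphi$.

Let $p$ and $p_{Z}$ be the densities of $X$ and $Z$. For $\psi\in C_{c}^{\infty}(\mathbb{R})$ and $k\geq0$, consider the sequence whose only non-zero terms are $g_{k}=(\psi p)'/p$ and $g_{k+1}=\psi$. Its terms are bounded, and it is null by integration by parts. Let $\mathcal{V}$ be the linear span of these sequences.

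If $F(X,Z)\in L^{2}$ is orthogonal to $\mathcal{V}$, then
\[
\iint F(x,z)\,(\partial_{x}-\sqrt{\gamma}\,\partial_{z})\{\psi(x)p(x)\chi(z)p_{Z}(z)\}\,dx\,dz=0
\]
for every polynomial $\chi$. Polynomials are dense in the Gaussian Sobolev space $H^{1}$, so the identity extends to $\chi\in C_{c}^{\infty}(\mathbb{R})$. Hence, $(\partial_{x}-\sqrt{\gamma}\partial_{z})F=0$ as a distribution, and $F$ is a function of $Y=X+Z/\sqrt{\gamma}$.

Consequently, $R=X-\E[X|Y]$ is the $L^{2}$ limit of some $R_{l}\in\mathcal{V}$. With $e=\mmse(\gamma)>0$, we have $\E[R^{2}]=\E[RX]=e$ and $\E[RZ]=-\sqrt{\gamma}e$. Set
\[
h=X-R_{l},\qquad g=\sqrt{\gamma}Z-\frac{\sqrt{\gamma}}{\E[R_{l}Z]}R_{l}.
\]
Since $R_{l}$ is null, the identities in (\ref{id_g}) and (\ref{id_h}) hold. The choice $\varphi=1$ gives $\E[g_{0}]=0$, and $\E[gZ]=0$ gives $\E[g_{1}]=0$. As $l\to\infty$, we have $\|h\|_{\gamma}^{2}\to\E[X^{2}]-e$ and $\|g\|_{\gamma}^{2}\to\E[(\sqrt{\gamma}Z+R/e)^{2}]=1/e-\gamma$.

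\section{Proof of Proposition~\ref{prop_norm}}\label{app_norm}
The letter $C$ denotes constants that do not depend on $N$, $D$, $i$, or the trees. The integer $n=(K+1)(2D+1)$ bounds the total number of nodes and slots in a tree.

Let $\bs{Q}=(\bs{I}-\bs{W})^{2}\bs{J}$. The symmetric matrices
\begin{equation}\label{five}
\bs{W},\quad(\bs{W}^{2})^{\circ},\quad\bs{Q}^{\circ},\quad\{(\bs{I}-\bs{W})\bs{J}\}^{\circ},\quad\bs{J}^{\circ}
\end{equation}
are centered polynomials in $\bs{G}$ with fixed degrees and bounded coefficients. For large $N$, their norms are at most $C$, and their entries are bounded in absolute value by
\[
\rho=N^{-1/2+\epsilon_{0}},\qquad\epsilon_{0}=1/22500.
\]
By (\ref{majorants}), we also have $\max_{a}[\bs{W}^{2}]_{a,a}\leq\alpha$ and $0\leq\tr(\bs{Q})\leq\beta$ for large $N$.

\subsection{Diagrams}
Expand $\E[U^{2}]$ over pairs of labeled trees $T,T'$, and match the nodes that have equal labels. The expectation of two Wick products is a sum, over bijections between their factors, of products of covariances.

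Accordingly, a \emph{diagram} consists of $T$ and $T'$, a partial matching between their nodes that pairs the roots, and a bijection between their leaves. Its graph has one \emph{vertex} for each matched pair and one for each unmatched node. The edges are as follows.
\begin{itemize}
\item Each edge of $T$ or $T'$ gives a \emph{tree edge} carrying $\bs{W}$.
\item Each back leaf at $v$ pointing to $u$ gives an edge $\{v,u\}$ carrying $\bs{W}$. We say that this leaf sits at $u$, while a noise leaf sits at its own node.
\item Each pair of leaves gives a \emph{covariance edge} between the vertices at which they sit. It carries $\bs{Q}$, $(\bs{I}-\bs{W})\bs{J}$, or $\bs{J}$ when the pair has zero, one, or two back leaves, respectively.
\end{itemize}
For a rooted graph $H$ with a matrix $\bs{R}_{e}$ on each edge, let
\[
\val(H)=\s_{\ell}\prod_{e=\{a,b\}}[\bs{R}_{e}]_{\ell(a),\ell(b)},
\]
where the sum is over injective labelings of the vertices that send the root to $i$.

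Then $\E[U^{2}]$ is the sum over diagrams of a \emph{coefficient} times the value of the graph. The coefficient is the product of $\E[\psi_{v}\psi_{v'}]$ over matched pairs and of $\E[\psi_{v}]$ over unmatched nodes. It does not depend on the labels.

We keep only diagrams with non-zero coefficients. By the signs in (\ref{feature}) and $\E[g_{1}]=0$, an unmatched node has odd $k_{v}\geq3$, and a matched pair has even $k_{v}+k_{v'}$. A non-root node contributes $k_{v}+1$ to the degree of its vertex, and each back leaf pointing to it contributes two more. Thus, all non-root vertices have even degree, and unmatched vertices have degree at least four.

\subsection{Elimination of Degree-Two Vertices}
First, we center the matrices on the covariance edges. Since labels are distinct, this changes nothing unless the edge is a loop, which can occur only at a matched vertex. A loop carrying $\bs{R}$ is split into two terms. The \emph{regular} choice deletes it and contributes the factor $\tr(\bs{R})$. The \emph{irregular} choice keeps a loop carrying $\bs{R}^{\circ}$. From now on, all edges other than tree edges are called \emph{extra}.

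Next, suppose that a non-root vertex $v$ has degree two. It is matched, and its edges lead to the vertices $a$ and $b$ that contain its parents in $T$ and $T'$. Fix the labels of all other current vertices. The sum over the label of $v$ equals
\begin{equation}\label{eliminate}
1_{\{a=b\}}\tr(\bs{W}^{2})+[(\bs{W}^{2})^{\circ}]_{\ell(a),\ell(b)}-\sum_{u\neq v}W_{\ell(a)\ell(u)}W_{\ell(u)\ell(b)},
\end{equation}
where $u$ runs over the current vertices.

We delete $v$ and choose one term of (\ref{eliminate}). The first term is the regular choice, available only if $a=b$. The other terms are irregular. They add one extra edge $\{a,b\}$, or two extra edges $\{a,u\}$ and $\{u,b\}$. We repeat this step, selecting $v$ by a fixed rule, until no non-root vertex has degree two.

The following properties hold throughout the elimination.
\begin{enumerate}
\item[(a)] Every surviving non-root node keeps the edge to its parent, and no extra edge is deleted.
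\item[(b)] Non-root degrees are even, and the degree of an unmatched vertex never decreases.
\item[(c)] If both ends of an extra edge are unmatched vertices of degree four, one is a node of $T$ and the other is a node of $T'$.
\end{enumerate}
Properties (a) and (b) are immediate from (\ref{eliminate}). For (c), a covariance edge or an edge carrying $(\bs{W}^{2})^{\circ}$ joins a vertex containing a node of $T$ to one containing a node of $T'$. Every other extra edge ends at the target $u$ of a back leaf or of the last term in (\ref{eliminate}). If this $u$ is unmatched, its degree is at least six.

A diagram together with all these choices is called an \emph{outcome}. Its final graph $H$ carries only matrices from (\ref{five}), and its non-root degrees are even and at least four.

An edge of $T$ and an edge of $T'$ are \emph{twins} if they join the same two vertices. Let $n_{\mathrm{p}}$, $n_{\mathrm{t}}$, and $n_{\mathrm{x}}$ be the numbers of twin pairs, tree edges without a twin, and extra edges in $H$, respectively. The \emph{mismatch} of the outcome is
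\[
m=n_{\mathrm{t}}+n_{\mathrm{x}}.
\]

\subsection{Graph Inequality}
\begin{lemma}\label{lem_graph}
The final graph of every outcome satisfies $|\val(H)|\leq(Cn^{2}N^{-1/500})^{m}\,\alpha^{n_{\mathrm{p}}}$.
\end{lemma}
\begin{IEEEproof}
There are two sources of decay. Large degrees give decay through the entrywise bound. Isolated single edges give decay through the operator norm. We first show that together they account for a fixed fraction of $m$.

\emph{Step 1: Counting.}
Let $H$ have $n_{\mathrm{e}}$ edges and $n_{\mathrm{v}}$ non-root vertices, of which $n_{\mathrm{u}}$ are unmatched. Set $\Delta=n_{\mathrm{e}}-2n_{\mathrm{v}}$. By (a), there are $2n_{\mathrm{v}}-n_{\mathrm{u}}$ tree edges. Hence,
\begin{equation}\label{Delta}
\Delta=n_{\mathrm{x}}-n_{\mathrm{u}},\qquad
2\Delta=\deg(\mathrm{root})+\sum_{v\neq\mathrm{root}}(\deg v-4)\geq0.
\end{equation}
Call a non-root vertex of degree four \emph{light}, and call every other vertex \emph{heavy}. By (\ref{Delta}), there are at most $\Delta$ heavy non-root vertices, and the heavy vertices have total degree at most $6\Delta$.

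A \emph{bundle} is the set of all edges between two distinct adjacent vertices. An edge is \emph{single} if it is alone in its bundle. Let $n_{\mathrm{s}}$ count the single edges with two light ends.

At most $\Delta+6\Delta+2n_{\mathrm{s}}$ unmatched vertices are heavy or have a single edge. Let $\mathcal{U}$ be the set of the other unmatched vertices. By (c), they have no loops. Consider a bundle of size $b\geq2$ at $v\in\mathcal{U}$. It has at most one tree edge, because $v$ belongs to only one tree.
\begin{itemize}
\item If its other end is outside $\mathcal{U}$, assign its extra edges to $v$. There are at least $b-1\geq b/2$ of them.
\item If its other end is in $\mathcal{U}$, then (c) shows that the ends belong to different trees. All $b$ edges are extra, and we assign half to each end.
\end{itemize}
Every $v\in\mathcal{U}$ receives at least two extra edges, so that $|\mathcal{U}|\leq n_{\mathrm{x}}/2$. By (\ref{Delta}), $n_{\mathrm{x}}\leq8\Delta+2n_{\mathrm{s}}+n_{\mathrm{x}}/2$, that is, $n_{\mathrm{x}}\leq16\Delta+4n_{\mathrm{s}}$.

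A tree edge without a twin either touches a heavy vertex, or is counted in $n_{\mathrm{s}}$, or is the only tree edge in a bundle that contains an extra edge. Thus, $n_{\mathrm{t}}\leq6\Delta+n_{\mathrm{s}}+n_{\mathrm{x}}$, and $m\leq38\Delta+9n_{\mathrm{s}}$.

Among the $n_{\mathrm{s}}$ single edges, greedily select disjoint edges such that no edge of $H$ joins two different selected edges. The ends of a selected edge have at most six other neighbors, so each selection excludes at most $24$ other candidates. The number $m_{0}$ of selected edges therefore satisfies $n_{\mathrm{s}}\leq25m_{0}$. Single edges have no twins, so $m_{0}\leq m$. We conclude that
\begin{equation}\label{gain}
m\leq225(\Delta+m_{0}).
\end{equation}

\emph{Step 2: Summation over labels.}
Let $\mathcal{Z}$ be the set of the $2m_{0}$ ends of the selected edges, and let $n_{\mathrm{z}}$ count all edges touching $\mathcal{Z}$. Fix the labels outside $\mathcal{Z}$.

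We remove the distinctness constraint within $\mathcal{Z}$ by color coding~\cite{Alon95}. Color $1,\ldots,N$ independently and uniformly by elements of $\mathcal{Z}$. The indicator that the labels in $\mathcal{Z}$ are distinct equals $(2m_{0})^{2m_{0}}$ times the probability that $\ell(z)$ has color $z$ for all $z\in\mathcal{Z}$.

For a fixed coloring, the sum over these labels factorizes into $m_{0}$ bilinear forms $\bs{p}^{\T}\bs{R}_{e}\bs{q}$, one for each selected edge $e$. The entries of $\bs{p}$ and $\bs{q}$ consist of indicators and of the factors on the other edges at the two ends of $e$. Using $\|\bs{R}_{e}\|\leq C$, the sum over the labels in $\mathcal{Z}$ is bounded in absolute value by
\begin{equation}\label{bilinear}
(Cn^{2}N)^{m_{0}}\rho^{n_{\mathrm{z}}-m_{0}}.
\end{equation}

Let $n_{\mathrm{f}}$ count the twin pairs that do not touch $\mathcal{Z}$. They form a forest, since their edges in $T$ do, and each carries a squared entry of $\bs{W}$. Bound all remaining edges by $\rho$ and drop the distinctness constraint. Summing each component of the forest from its extremities, with $\sum_{j}W_{aj}^{2}\leq\alpha$, gives at most $\alpha^{n_{\mathrm{f}}}N^{n_{\mathrm{v}}-2m_{0}-n_{\mathrm{f}}}$. Together with (\ref{bilinear}), this yields
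\begin{align*}
|\val(H)|&\leq(Cn^{2})^{m_{0}}\,\alpha^{n_{\mathrm{f}}}\,N^{n_{\mathrm{v}}-m_{0}-n_{\mathrm{f}}}\,\rho^{n_{\mathrm{e}}-2n_{\mathrm{f}}-m_{0}}\\
&\leq(Cn^{2})^{m_{0}}\,\alpha^{n_{\mathrm{f}}}\,N^{-(\Delta+m_{0})/2+\epsilon_{0}(n_{\mathrm{e}}-2n_{\mathrm{f}})}.
\end{align*}
Each vertex in $\mathcal{Z}$ touches at most one twin pair. Hence, $0\leq n_{\mathrm{p}}-n_{\mathrm{f}}\leq2m$, and $n_{\mathrm{e}}-2n_{\mathrm{f}}=m+2(n_{\mathrm{p}}-n_{\mathrm{f}})\leq5m$. By (\ref{gain}), the exponent of $N$ is at most $-m/450+5\epsilon_{0}m=-m/500$. Since $\alpha>0$ is fixed, $\alpha^{n_{\mathrm{f}}}\leq C^{m}\alpha^{n_{\mathrm{p}}}$.
\end{IEEEproof}

\subsection{Summation Over Outcomes}
Fix constants $\nu_{k}^{*}>\E[h_{k}(\tilde{X})^{2}]$. Let $\bar{T}$ be the tree obtained from $T$ by changing all back leaves into noise leaves. Define
\begin{equation}\label{weight}
\wt(\bar{T})=\alpha^{\#\text{edges}}\,\beta^{\#\text{leaves}}\;k_{\mathrm{root}}!\,\nu^{*}_{k_{\mathrm{root}}}\prod_{v\neq\mathrm{root}}k_{v}!\,\nu_{k_{v}}.
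\end{equation}

\begin{lemma}\label{lem_count}
The outcomes with given $\bar{T}$ and given mismatch $m\geq0$ contribute at most $(Cn^{10}N^{-1/500})^{m}\,\wt(\bar{T})$ to $\E[U^{2}]$ in total absolute value.
\end{lemma}
\begin{IEEEproof}
Call two paired leaves twins if they are noise leaves at the same vertex. A \emph{defect} of a diagram is a tree edge or a leaf that has no twin.

There are at most $n_{\mathrm{t}}+2n_{\mathrm{x}}\leq2m$ defects. Indeed, a defective tree edge either survives in $H$, or is one of two edges deleted in a step (\ref{eliminate}) with $a\neq b$, which creates an extra edge. A defective pair of leaves contains a back leaf or joins distinct vertices, so it also creates an extra edge. Similarly, there are at most $n_{\mathrm{x}}\leq m$ irregular choices.

Given $\bar{T}$, record the following lists.
\begin{enumerate}
\item The defects of $T$. For a leaf, record its pointer, if any. For an edge, record whether its child is matched.
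\item The defects of $T'$. For an edge, record its ends. For a leaf, record its node, its pointer, and its partner in $T$. A matched node is named by its partner, and unmatched nodes are numbered arbitrarily.
\item The irregular choices, each specified by its location and the chosen term.
\end{enumerate}
A defect has $O(n^{3})$ possible records, and an irregular choice has $O(n^{2})$. Thus, there are at most $(Cn^{8})^{m}$ possibilities for the lists.

Every unmatched node has a defective parent edge, and every non-defective edge or leaf of $T'$ is the twin of one in $T$. Therefore, the lists determine the outcome up to the order of the slots at each node of $T'$. There are at most $\prod_{v'\in T'}k_{v'}!$ such orders.

All but at most $4m$ vertices touch no defective edge and own no defective leaf. Such a vertex is a matched pair with $k_{v}=k_{v'}$. Its factor in the coefficient is $\E[g_{k_{v}}^{2}]$, or $\E[h_{k_{v}}^{2}]$ at the root. Since all $\nu_{k}$ and $\nu_{k}^{*}$ are positive,
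\[
|\text{coefficient}|\prod_{v'\in T'}k_{v'}!\leq C^{m}\,k_{\mathrm{root}}!\,\nu^{*}_{k_{\mathrm{root}}}\prod_{v\in T,\,v\neq\mathrm{root}}k_{v}!\,\nu_{k_{v}}.
\]

With $O(m)$ exceptions, each leaf of $T$ is deleted with its twin by a regular choice, which gives $\tr(\bs{Q})\leq\beta$. With $O(m)$ exceptions, each edge of $T$ either is deleted by a regular choice, which gives $\tr(\bs{W}^{2})\leq\alpha$, or belongs to a twin pair in $H$, which gives $\alpha$ in Lemma~\ref{lem_graph}. The $O(m)$ other scalar factors are bounded by $C$, and $\alpha,\beta>0$. Multiplying these estimates and applying Lemma~\ref{lem_graph} proves the claim.
\end{IEEEproof}

It remains to sum (\ref{weight}), and this is where state evolution enters. Let $\Gamma_{d}$ be the total weight of the ways to fill one slot with a noise leaf or with a subtree having at most $d$ levels of nodes. Then,
\[
\Gamma_{0}=\beta,\qquad\Gamma_{d+1}=\beta+\alpha\sum_{k=0}^{K}k!\,\nu_{k}\Gamma_{d}^{k}.
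\]
By (\ref{barrier}) and induction, $\Gamma_{d}\leq\gamma$ for all $d$. Hence, $\sum_{\bar{T}}\wt(\bar{T})\leq\sum_{k}k!\,\nu_{k}^{*}\gamma^{k}$.

For $D\leq N^{c}$, we have $n^{10}N^{-1/500}\leq CN^{-1/1000}$. Summing Lemma~\ref{lem_count} over $m$ and $\bar{T}$ gives
\[
\E[U^{2}]\leq\{1+O(N^{-1/1000})\}\sum_{k=0}^{K}k!\,\nu_{k}^{*}\gamma^{k}
\]
uniformly in $i$. Letting $N\to\infty$ and then $\nu_{k}^{*}\downarrow\E[h_{k}(\tilde{X})^{2}]$ proves Proposition~\ref{prop_norm}.

\section{Proof of Theorem~\ref{thm_direct}}\label{app_direct}
\subsection{Polynomial OAMP}
For polynomials $P_{t}$ and $f_{t}$, consider the iteration
\begin{equation}\label{polyOAMP}
\bs{z}_{t}=\bs{q}_{t}+P_{t}(\bs{A}^{\T}\bs{A})\bs{A}^{\T}(\bs{y}-\bs{A}\bs{q}_{t}),\qquad
\bs{q}_{t+1}=f_{t}(\bs{z}_{t}),\qquad\bs{q}_{0}=\bs{0},
\end{equation}
where $f_{t}$ acts element-wise. Starting from $u_{0}=1$, define
\begin{equation}\label{polySE}
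v_{t}=\int\{u_{t}(1-\lambda P_{t})^{2}+\sigma^{2}\lambda P_{t}^{2}\}\,d\mu,\qquad
Y_{t}=X+\sqrt{v_{t}}Z,\qquad u_{t+1}=\E[(f_{t}(Y_{t})-X)^{2}].
\end{equation}
We impose $\int\lambda P_{t}\,d\mu=1$ and $\E[f_{t}'(Y_{t})]=0$.

Without the restriction to polynomials, the choice $P_{t}\propto(\sigma^{2}+u_{t}\lambda)^{-1}$ gives $1/v_{t}=\pA(1/u_{t})$. The choice $f_{t}(Y_{t})=(\E[X|Y_{t}]-bY_{t})/(1-b)$ with $b=\mmse(1/v_{t})/v_{t}$ gives $1/u_{t+1}=\pB(1/v_{t})$.

The first function is a uniform limit of polynomials. The second is an $L^{2}$ limit of polynomials, because $Y_{t}$ has an exponential moment. Both constraints are continuous under these limits, the second because $\E[f_{t}'(Y_{t})]=\E[Zf_{t}(Y_{t})]/\sqrt{v_{t}}$. Thus, we can successively choose $P_{t}$, non-constant $f_{t}$, and a non-constant output polynomial $f$ such that
\begin{equation}\label{target}
\E[(f(Y_{t})-X)^{2}]\leq\mmse(\gamma_{*})+\kappa
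\end{equation}
for some fixed $t$.

The estimator $f(\bs{z}_{t})$ has constant degree in $\bs{y}$. We show that its MSE converges to the left-hand side of (\ref{target}).

\subsection{Universality of Moments}
We claim that $\E[F(x_{i},z_{i,t})]$ converges uniformly in $i$ for every polynomial $F$, and that the limit depends on $\bs{A}_{0}$ only through $\mu$. The argument follows \cite{DudejaLuSen,Wang24}.

Expand the iteration in $\bs{x}$, $\bs{A}^{\T}\bs{w}$, and $\bs{S}\bs{G}\bs{S}$, and average over $\bs{w}$ by Wick's formula. Group the terms by coincidences among the indices, and average over $\bs{x}$ and $\bs{S}$. After inclusion-exclusion, we obtain a fixed linear combination of sums over \emph{unrestricted} labelings of connected graphs rooted at $i$. All degrees are even because of the signs, and the edges carry polynomials in $\bs{G}$.

We evaluate such sums by induction on the number of edges. Split each matrix into its scalar and centered parts. A scalar part contracts the edge, or deletes it if it is a loop, and its coefficient has a limit determined by $\mu$. A non-root vertex of degree two is removed by multiplying its two matrices. Both operations preserve connectedness and even degrees, and they reduce the number of edges.

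In the remaining case, all matrices are centered and all $n_{\mathrm{v}}$ non-root vertices have degree at least four. If there is an edge, there are at least $2n_{\mathrm{v}}+1$ edges, so the sum is $o(1)$ by (\ref{deloc}). This proves the claim. In particular, all moments of the iterates are uniformly bounded.

\subsection{Identification of the Limit}
By the claim, it suffices to treat a square right-orthogonally invariant matrix whose Gram matrix has the spectrum of $\bs{G}$. We use the memoryless, undamped case of \cite[Theorems 1 and 2]{Takeuchi22}, which reads as follows.

Suppose that the denoisers $f_{t}$ and $f$ are Lipschitz and nonlinear. In (\ref{polyOAMP}), divide $P_{t}$ by $a_{t}=\tr\{\bs{G}P_{t}(\bs{G})\}$, which tends to one, and set $\bs{q}_{t+1}=\{f_{t}(\bs{z}_{t})-b_{t}\bs{z}_{t}\}/(1-b_{t})$ with $b_{t}=N^{-1}\sum_{i}f_{t}'(z_{i,t})$. Then, almost surely,
\[
b_{t}\to\bar{b}_{t}=\E[f_{t}'(Y_{t})],\qquad
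N^{-1}\|f(\bs{z}_{t})-\bs{x}\|^{2}\to\E[(f(Y_{t})-X)^{2}].
\]
Here, (\ref{polySE}) is used with $u_{t+1}=\{\E[(f_{t}(Y_{t})-X)^{2}]-\bar{b}_{t}^{2}v_{t}\}/(1-\bar{b}_{t})^{2}$.

Apply this result to our polynomials with their arguments clipped to $[-B,B]$, and mark the resulting quantities by a superscript $B$. By Fubini's theorem and Example~\ref{ex_class}, we may fix a sequence $\bs{A}_{0}$ for which both Assumption~\ref{as_A} and the above convergence, for every integer $B$, hold.

The clipped functions have Lipschitz constants polynomial in $B$. Since $Y_{t}$ has moments of all orders, induction on $t$ shows that $\bar{b}_{t}^{B}$ and $v_{t}^{B}-v_{t}$ are $O(B^{-p})$ for every $p$.

Let $R_{B}$ be the sum of the clipping errors $N^{-1/2}\|f_{t'}(\bs{z}_{t'})-f_{t'}^{B}(\bs{z}_{t'})\|$ along the polynomial iteration, including the output step. The moment bounds give $\sup_{N}\E[R_{B}^{2}]=O(B^{-p})$ for every $p$. On the event that all $|b_{t'}^{B}|$ and $|a_{t'}-1|$ are at most $1/2$, comparing the two iterations step by step gives
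\[
N^{-1/2}\|f(\bs{z}_{t})-f^{B}(\bs{z}_{t}^{B})\|\leq CB^{C}\Big\{R_{B}+L_{N}\max_{t'\leq t}(|b_{t'}^{B}|+|a_{t'}-1|)\Big\},
\]
where $L_{N}$ does not depend on $B$ and is bounded in $L^{2}$.

The right-hand side tends to zero in probability as $N\to\infty$ and then $B\to\infty$. Hence, $N^{-1}\|f(\bs{z}_{t})-\bs{x}\|^{2}$ converges in probability to the left-hand side of (\ref{target}). The moment bounds give convergence in expectation.

\section{Proof of Theorem~\ref{thm_gap}}\label{app_gap}
Condition on $\bs{A}$, and let $p$ be the density of $\bs{y}$. Its differential entropy satisfies
\[
h(\bs{y})\leq NH(X)+\frac{M}{2}\ln(2\pi e\sigma^{2}).
\]
The entropy isoperimetric inequality~\cite{Dembo91} states that $\E[\|\nabla\ln p(\bs{y})\|^{2}]\geq2\pi eMe^{-2h(\bs{y})/M}$. Since $\hat{\bs{w}}=\E[\bs{w}|\bs{y},\bs{A}]=-\sigma^{2}\nabla\ln p(\bs{y})$, we obtain
\[
\E[\|\hat{\bs{w}}\|^{2}]\geq\delta N\sigma^{2}e^{-2H(X)/\delta}.
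\]
On the other hand, $\bs{A}\bs{A}^{\T}=\delta^{-1}\bs{I}$ and (\ref{converse2}) give
\[
\E[\|\Pi_{D}\bs{w}\|^{2}]=\delta\,\E[\|\Pi_{D}\bs{A}^{\T}\bs{w}\|^{2}]\leq\delta N\{\sigma^{4}\gamma^{*}+o(1)\}.
\]

Let $\hat{\bs{x}}=\E[\bs{x}|\bs{y},\bs{A}]$. Because $\Pi_{D}\bs{y}=\bs{y}$, we have $\bs{A}(\hat{\bs{x}}-\Pi_{D}\bs{x})=\Pi_{D}\bs{w}-\hat{\bs{w}}$. Using $\|\bs{A}\|^{2}=1/\delta$ and the Pythagorean theorem twice,
\[
\MMSE_{D}-\MMSE_{\infty}=\frac{1}{N}\E[\|\hat{\bs{x}}-\Pi_{D}\bs{x}\|^{2}]
\geq\frac{\delta}{N}\left(\E[\|\hat{\bs{w}}\|^{2}]-\E[\|\Pi_{D}\bs{w}\|^{2}]\right).
\]
This proves the first claim.

For the second claim, $\gamma\,\mmse(\gamma)<1$ implies $\delta<1$. The distribution $\mu$ has mass $1-\delta$ at zero, so that $\pA(\tau)\leq\tau\delta/(1-\delta)$. Hence, $\delta<\gamma\,\mmse(\gamma)$ implies $\Phi(\gamma)<\gamma$ for every $\sigma^{2}$.

\begin{thebibliography}{99}
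\bibitem{Ma17} J.~Ma and L.~Ping, ``Orthogonal AMP,'' \emph{IEEE Access}, vol.~5, 2017.
\bibitem{Rangan19} S.~Rangan, P.~Schniter, and A.~K. Fletcher, ``Vector approximate message passing,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~10, 2019.
\bibitem{Takeuchi20} K.~Takeuchi, ``Rigorous dynamics of expectation-propagation-based signal recovery from unitarily invariant measurements,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~1, 2020.
\bibitem{Takeuchi22} K.~Takeuchi, ``On the convergence of orthogonal/vector AMP: Long-memory message-passing strategy,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~12, 2022, arXiv:2111.05522.
\bibitem{Reeves19} G.~Reeves and H.~D. Pfister, ``The replica-symmetric prediction for compressed sensing with Gaussian matrices is exact,'' arXiv:1607.02524.
\bibitem{Barbier20} J.~Barbier, N.~Macris, M.~Dia, and F.~Krzakala, ``Mutual information and optimality of approximate message-passing in random linear estimation,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~7, 2020.
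\bibitem{Celentano22} M.~Celentano and A.~Montanari, ``Fundamental barriers to high-dimensional regression with convex penalties,'' \emph{Ann. Statist.}, vol.~50, no.~1, 2022.
\bibitem{Zhang26} Y.~Zhang, H.~C. Ji, R.~Venkataramanan, and M.~Mondelli, ``Optimal estimation in orthogonally invariant generalized linear models: Spectral initialization and approximate message passing,'' arXiv:2602.09240.
\bibitem{Celentano20} M.~Celentano, A.~Montanari, and Y.~Wu, ``The estimation error of general first order methods,'' in \emph{Proc. COLT}, 2020.
\bibitem{DudejaLiuMa} R.~Dudeja, S.~Liu, and J.~Ma, ``Optimality of approximate message passing algorithms for spiked matrix models with rotationally invariant noise,'' arXiv:2405.18081.
\bibitem{Tan26} B.~Tan, A.~Yang, and C.~Rush, ``Spectral dependence of convex regularization: Fundamental limits under right-rotationally invariant designs,'' arXiv:2608.07432.
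\bibitem{Schramm22} T.~Schramm and A.~S. Wein, ``Computational barriers to estimation from low-degree polynomials,'' \emph{Ann. Statist.}, vol.~50, no.~3, 2022.
\bibitem{MontanariWein} A.~Montanari and A.~S. Wein, ``Equivalence of approximate message passing and low-degree polynomials in rank-one matrix estimation,'' arXiv:2212.06996.
\bibitem{Li26} Z.~Li, ``Almost sharp equivalence between approximate message passing and low-degree polynomials,'' arXiv:2609.06988.
\bibitem{Fu26} D.~Fu, C.~Jones, Y.~Sohn, and A.~S. Wein, ``Degree-$o(n)$ optimality of approximate message passing,'' arXiv:2611.35830.
\bibitem{DudejaLuSen} R.~Dudeja, Y.~M. Lu, and S.~Sen, ``Universality of approximate message passing with semirandom matrices,'' \emph{Ann. Probab.}, vol.~51, no.~5, 2023.
\bibitem{DudejaSenLu} R.~Dudeja, S.~Sen, and Y.~M. Lu, ``Spectral universality in regularized linear regression with nearly deterministic sensing matrices,'' \emph{IEEE Trans. Inf. Theory}, vol.~70, 2024.
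\bibitem{Wang24} T.~Wang, X.~Zhong, and Z.~Fan, ``Universality of approximate message passing algorithms and tensor networks,'' \emph{Ann. Appl. Probab.}, vol.~34, 2024.
\bibitem{Gorini26} N.~Gorini, C.~Jones, D.~Kunisky, and L.~Pesenti, ``Universality of first-order methods on random and deterministic matrices,'' arXiv:2604.11729.
\bibitem{Sohn25} Y.~Sohn and A.~S. Wein, ``Sharp phase transitions in estimation with low-degree polynomials,'' in \emph{Proc. STOC}, 2025.
\bibitem{Ledoux01} M.~Ledoux, \emph{The Concentration of Measure Phenomenon}. Amer. Math. Soc., 2001.
\bibitem{Guo11} D.~Guo, Y.~Wu, S.~Shamai, and S.~Verd\'u, ``Estimation in Gaussian noise: Properties of the minimum mean-square error,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~4, 2011.
\bibitem{Alon95} N.~Alon, R.~Yuster, and U.~Zwick, ``Color-coding,'' \emph{J. ACM}, vol.~42, no.~4, 1995.
\bibitem{Dembo91} A.~Dembo, T.~M. Cover, and J.~A. Thomas, ``Information theoretic inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol.~37, no.~6, 1991.
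\end{thebibliography}
\end{document}
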